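# On the Energy Complexity of Boolean Functions with Shallow Decision Trees or Negated Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy complexity $\mathrm{EC}(f)$ of a Boolean function is the least worst-case number of gates that output 1 in an AND/OR/NOT circuit for $f$. This paper settles the two open problems on this measure posed by Sun, Sun, Wu and Xia. They proved that decision tree depth $d$ implies energy at most $\frac12d^2+O(d)$, and conjectured that the quadratic order is necessary. We disprove the conjecture and determine the true growth: the largest energy complexity at depth $d$ is
$$\frac{d^2}{2(\log_2 d-\log_2\log_2 d)}+O\!\left(\frac{d^2}{\log^2 d}\right).$$
The lower bound, previously only linear in $d$, holds for explicit functions. They also asked how much energy can change when inputs and the output are negated. We prove that the change is at most quadratic. This improves the known quartic bound and matches the gap between OR and AND.

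## I. Introduction

A large circuit can be cheap to operate if most of its gates are idle on every input. Energy complexity formalizes this by counting only the gates that output 1. The measure goes back to Vaintsvaig [1] and Kasim-Zade [2], and its analogue for threshold gates models sparse firing in neural circuits [3]. Over the basis $\{\wedge,\vee,\neg\}$, every function of $n$ variables can be computed with energy $(3+o(1))n$ [4].

Later work relates energy to the structure of the function. Dinesh, Otiv and Sarma [5] proved $\mathrm{EC}(f)=O(\mathrm D(f)^3)$, where $\mathrm D(f)$ is decision tree depth. They also gave a lower bound in terms of positive sensitivity, which was extended to other bases in [6]. Sun, Sun, Wu and Xia [7] then proved
$$\Omega\big(\sqrt{\mathrm D(f)}\big)\le \mathrm{EC}(f)\le \tfrac12\mathrm D(f)^2+O(\mathrm D(f)),\tag{1}$$
and showed that OR attains the left side.

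Their paper ends with two questions. Is the right side of (1) tight? They conjectured that it is, and proposed the functions whose decision tree queries a different variable at every node. And how far apart can the energies of two functions be if they differ only by negations of inputs and output? Unlike most complexity measures, energy is sensitive to such negations.

We answer both questions, with the following results.

1. Every decision tree of depth $d$ can be evaluated with energy $(\frac12+o(1))d^2/\log_2d$ (Theorem 1). The circuit explores several levels of the tree speculatively, and so sends fewer signals along long paths.
2. A function that changes value $N$ times along an increasing chain of inputs needs energy at least $(\frac12-o(1))\log_2^2N/\log_2\log_2N$ (a consequence of Theorem 2 and Lemma 2). In particular, the first result is optimal in its first two asymptotic terms, and the functions proposed in [7] attain it (Theorem 3).
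3. Negating any set of inputs, and possibly the output, increases energy at most quadratically (Theorem 4). This is optimal up to a constant factor.

These results have two limitations. They concern the number of active gates, which differs from the number of gates that switch between two inputs. Also, as in [5], [7], size and fan-out are unrestricted, and our circuits can be exponentially larger than their energy.

Section II gives the models, and Section III collects basic tools. Section IV treats decision trees, and Section V treats negated inputs. Section VI concludes. The longer proofs are in the appendices.

## II. Circuit and Query Models

All logarithms are to base 2, and $t_+=\max\{t,0\}$. Implied constants are absolute. We identify an input with the set of variables that it sets to 1.

### A. Energy model

A *circuit* is an acyclic network of two-input AND and OR gates (the *binary* gates) and NOT gates, with unrestricted fan-out. A *node* is a variable or a gate. A gate is *active* on an input if it outputs 1.

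**Definition 1.** The energy $\mathrm{EC}(C)$ of a circuit is the maximum, over all inputs, of the number of active gates. Variables are not counted. The energy complexity $\mathrm{EC}(f)$ is the minimum of $\mathrm{EC}(C)$ over circuits computing $f$.

### B. Decision trees and chains

A decision tree moves left when the queried variable is 0 and right when it is 1. The least depth of a tree computing $f$ is $\mathrm D(f)$. Put
$$\mathrm{EC}_{\max}(d)=\max\{\mathrm{EC}(f):\mathrm D(f)\le d\}.$$

**Definition 2.** The class $\mathcal H_d$ consists of the functions that are computed by a complete tree of depth $d$ with $2^d-1$ distinct variables, and that depend on all of these variables.

In such a tree, sibling leaves have different labels. The conjecture in [7] is that $\mathrm{EC}(h)=\Theta(d^2)$ for all $h\in\mathcal H_d$.

**Definition 3.** A *chain* is a sequence of inputs $\emptyset=z_0\subset z_1\subset\dots\subset z_n$ in which each step adds one variable. The *decrease* $\mathrm{dc}(f)$ is the maximum, over all chains, of the number of $j$ with $f(z_{j-1})=1$ and $f(z_j)=0$.

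### C. Stages of a circuit

List the NOT gates of $C$ in topological order as $\nu_1,\dots,\nu_m$. Let $q_i$ be the node feeding $\nu_i$, and let $q_{m+1}$ be the output node.

For $0\le i\le m$, let $C_i$ be obtained by replacing $\nu_{i+1},\dots,\nu_m$ with the constant 0. Let $A_i(z)$ be the set of nodes with value 1 in $C_i$ on input $z$, and put $A_{-1}(z)=\emptyset$. Two inputs *agree up to $i$* if each of $\nu_1,\dots,\nu_i$ has the same value on both.

## III. Preliminary Results

### A. Structure of low-energy circuits

The first lemma is the standard fact that a circuit is monotone once its NOT gates are fixed. It underlies Markov's theorem on negations [8].

**Lemma 1.** *Let $0\le i\le m$.*

*(a) The node $q_{i+1}$, and every node from which it can be reached, has the same value in $C_i$ as in $C$. Moreover, $A_0(z)\subseteq\dots\subseteq A_m(z)$.*

*(b) If $z\subseteq z'$ and these inputs agree up to $i$, then $A_i(z)\subseteq A_i(z')$.*

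*Proof.* None of $\nu_{i+1},\dots,\nu_m$ has a path to any of $q_1,\dots,q_{i+1}$. This proves the first claim, and shows that $\nu_1,\dots,\nu_i$ have their true values in $C_i$. The other claims hold because every binary gate is a nondecreasing function of the variables and the outputs of the NOT gates. ∎

The next lemma gives a normal form. A sharper bound on the number of NOT gates appears in [5].

**Lemma 2.** *Let $f$ be nonconstant, with $E=\mathrm{EC}(f)\ge1$. Then $f$ has a circuit of energy $E$ that has $m\le2E$ NOT gates and $2^{O(E)}$ nodes, and in which no two nodes compute the same function.*

*Proof.* See Appendix A.

*Proof outline.* Take an optimal circuit with the fewest gates. A gate far from all the $q_i$ could influence them only through a long path of active gates, so it can be removed.

### B. Computing with one-hot registers

Our constructions extend a circuit piece by piece. The *cost* of a piece is the maximum number of its gates that are active on one input. The constants $0=x_1\wedge\neg x_1$ and $1=x_1\vee\neg x_1$ are available at a one-time cost of 2.

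A *register* for a quantity $a=a(x)$ in a finite set $\Sigma$ is a family of nodes $[a=\sigma]$, one for each $\sigma\in\Sigma$. Exactly one of them has value 1. The following operations are implicit in [4], [5], [7].

**Lemma 3.** *Registers for $a$ and $a'$ yield a register for $(a,a')$ at cost 1. For any map $\varphi$, a register for $a\in\Sigma$ yields a register for $\varphi(a)$ at cost at most $\lceil\log|\Sigma|\rceil$.*

*Proof.* For the pair, take all gates $[a=\sigma]\wedge[a'=\sigma']$. For the map, take a balanced OR tree over each preimage. Only one path in one of these trees is active. ∎

The next lemma uses the device in the low-energy OR circuit of [7]: a group that contains a 1 disables all later groups.

**Lemma 4.** *Let $G_1,\dots,G_k$ be groups of at most $M$ nodes each. Suppose that on every input, each group has at most one node of value 1. At cost at most $\lceil\log M\rceil+2k$, one can compute, for all $j$ and all $u\in G_j$,*
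$$u'=u\wedge[\text{all nodes of }G_1,\dots,G_{j-1}\text{ are }0].$$

*Proof.* Put $h_1=1$. For $u\in G_j$, put $u'=u\wedge h_j$. For $j<k$, let $o_j$ be the output of a balanced OR tree over $\{u':u\in G_j\}$, and put $h_{j+1}=h_j\wedge\neg o_j$. By induction, $h_j=1$ exactly when all earlier groups are 0.

At most one gate $u'$ is active. Hence at most $\lceil\log M\rceil$ gates are active in all the OR trees together. There are $2(k-1)$ other gates. ∎

The main building block evaluates a whole tree while paying for only one long path.

**Lemma 5.** *Suppose we have a register for $a\in\Sigma$, and for each $\sigma\in\Sigma$ a decision tree $\mathcal T_\sigma$ with at most $k$ leaves. Number the leaves of each tree from right to left, and let $\ell$ be the number of the leaf that $\mathcal T_a$ reaches on $x$. Then a register for $(a,\ell)$ can be obtained at cost at most $\lceil\log|\Sigma|\rceil+3k$.*

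*Proof.* Assign a signal to every vertex of every tree. The root of $\mathcal T_\sigma$ gets $[a=\sigma]$. If a vertex has signal $r$ and queries $x_i$, its left child gets $r$ itself and its right child gets $r\wedge x_i$. Only gates belonging to $\mathcal T_a$ can be active, so this costs at most $k-1$.

The leaf actually reached has signal 1. The path to any leaf further right leaves the true path by turning right at a variable of value 0, so such a leaf has signal 0. Thus the true leaf is the rightmost leaf with signal 1.

Apply Lemma 4, with $G_j$ consisting of the signals of the $j$th leaves of all the trees. A missing leaf gets the constant 0. ∎

## IV. Analysis of Energy in Terms of Decision Tree Depth

### A. Upper bound

**Theorem 1.** *If $\mathrm D(f)\le d$, then for every integer $b\ge1$,*
$$\mathrm{EC}(f)\le\frac{d^2}{2b}+3\cdot2^b\left\lceil\frac db\right\rceil+\frac{3d}{2}+2.\tag{2}$$

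*Proof.* Evaluate the tree in $S=\lceil d/b\rceil$ rounds of $b$ levels each. Before round $s\in\{0,\dots,S-1\}$, a register holds the outcomes of the earlier rounds. This is an element of $\{1,\dots,2^b\}^s$, and it determines the current vertex.

Apply Lemma 5 to the subtrees formed by the next $b$ levels. Use a one-leaf tree for a sequence of outcomes that has already reached a leaf or does not describe a vertex. Round $s$ costs at most $sb+3\cdot2^b$, and
$$\sum_{s=0}^{S-1}sb=\frac{bS(S-1)}2\le\frac{d^2}{2b}+\frac d2 .$$
A final OR tree over the at most $2^d$ accepting leaves costs at most $d$. The constants cost 2. ∎

The first term of (2) pays for long paths, and the second pays for speculation and negations. We next show that no circuit can improve substantially on this tradeoff.

### B. Lower bound

**Theorem 2.** *Let $C$ compute $f$ using $m$ NOT gates, and let $N$ be an integer with $2\le N\le\mathrm{dc}(f)+1$. For every real $b\ge1$ with $b\,2^b\ge2\log N$,*
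$$\mathrm{EC}(C)\ge\frac1{2b}\left(\log\frac N{2m}-b\right)_+^2 .\tag{3}$$

*Proof.* See Appendix B.

*Proof outline.* Along a chain, the values of $q_1,\dots,q_m$ form a binary search tree with at least $N$ leaves. A left turn activates a NOT gate. A right turn activates a path starting at a variable, and the paths met on the way to one leaf are disjoint. A Kraft inequality shows that few of these paths are short. We discard the leaves that benefit from unusually short paths and descend greedily to an expensive leaf.

### C. The exact growth rate

**Theorem 3.** *Let $L=\log d-\log\log d$. Uniformly over $h\in\mathcal H_d$, both $\mathrm{EC}(h)$ and $\mathrm{EC}_{\max}(d)$ equal*
$$\frac{d^2}{2L}+O\!\left(\frac{d^2}{\log^2d}\right).$$

*Proof.* Take $b=\lfloor L\rfloor$ in Theorem 1. Since $2^b\le d/\log d$, this gives the upper bound on $\mathrm{EC}_{\max}(d)$, and hence on $\mathrm{EC}(h)$.

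For the lower bound, number the leaves of the tree for $h$ from left to right as $0,\dots,2^d-1$. Number the variables in symmetric order, so that $x_r$ labels the lowest common ancestor of leaves $r-1$ and $r$. The input $z_j=\{x_1,\dots,x_j\}$ then reaches leaf $j$. Sibling leaves have different labels, so $h$ changes value at least $2^{d-1}$ times along this chain. Hence $\mathrm{dc}(h)\ge2^{d-2}$.

Apply Theorem 2 to the circuit of Lemma 2, with $N=2^{d-2}$ and $b=L+2$. For large $d$ we have $b2^b\ge2d$, and the upper bound gives $m\le2d^2$. Therefore
$$\mathrm{EC}(h)\ge\frac{(d-O(\log d))^2}{2(L+2)}=\frac{d^2}{2L}-O\!\left(\frac{d^2}{\log^2d}\right).$$
Since $\mathrm{EC}_{\max}(d)\ge\mathrm{EC}(h)$, the theorem follows. ∎

### D. Comparison with earlier bounds

The results of [5], [7] place $\mathrm{EC}_{\max}(d)$ between $\Omega(d)$ and $\frac12d^2+O(d)$. Theorem 3 closes this gap. It shows that the conjectured order $d^2$ is too large, although the class $\mathcal H_d$ is indeed asymptotically extremal.

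The construction in [7] uses one long path per level of the tree. Ours uses one per roughly $\log d$ levels.

Several ingredients of the lower bound are known. The use of chains is Markov's [8], and the view of NOT gates as adaptive monotone queries appears in [9]. Exponential alternation at small decision tree depth was shown in [10]. Paths of active or changing gates were used for energy lower bounds in [5], [7]. The additional point in Theorem 2 is that many long, disjoint paths must be active on the same input.

## V. Analysis of Energy Under Negation of Inputs

Negating each input separately is too expensive, because a circuit of energy $E$ can have $2^{\Omega(E)}$ variables. We instead simulate the circuit by a short program, and compile the program back into a circuit.

### A. Scan programs

**Definition 4.** A *scan program* of length $T$ and width $k$ has a finite state set $\Sigma$ and a fixed initial state $a_0$. Each $\sigma\in\Sigma$ has a decision tree $\mathcal T_\sigma$ with at most $k$ leaves, and each $j<T$ has a relation $R_j\subseteq\Sigma^2$. Step $t=0,\dots,T-1$ does the following.

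1. *Query:* find the leaf $\ell$ reached by $\mathcal T_{a_t}$ on the input.
2. *Search:* find the least $j\le t$ with $(a_t,a_j)\in R_j$.
3. *Update:* compute $a_{t+1}$ from $(a_t,\ell,j,a_j)$ by a fixed table. If the search fails, $(j,a_j)$ is replaced by a blank.

The output is a function of $a_T$.

**Lemma 6.** *A function computed by such a program has energy complexity $O\big(T(\log|\Sigma|+k+T)\big)$.*

*Proof.* Keep a register for each $a_t$. By Lemma 5, the query costs $O(\log|\Sigma|+k)$.

For the search, form registers for all pairs $(a_t,a_j)$ with $j\le t$, at cost $t+1$. Let $G_j$ consist of the nodes of the $j$th register that are indexed by $R_j$, and add a last group containing only the constant 1. Lemma 4 gives a register holding either $(j,a_t,a_j)$ or a blank, at cost $O(\log|\Sigma|+T)$.

By Lemma 3, the update costs $O(1+\log(kT|\Sigma|))$ and the output costs $O(1+\log|\Sigma|)$. Summing over the $T$ steps proves the lemma. ∎

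### B. The largest gap

**Theorem 4.** *Let $g(x)=f(x\oplus s)\oplus c$, where $s\in\{0,1\}^n$ and $c\in\{0,1\}$. Then*
$$\mathrm{EC}(g)=O\big(\mathrm{EC}(f)^2+1\big).$$

*Proof.* See Appendix C.

*Proof outline.* Let $E=\mathrm{EC}(f)$. We list the active gates of a circuit for $f$ one at a time, as in event-driven logic simulation. The difficulty is that an active gate may share AND gates with many variables, and a state of $O(E)$ bits cannot record which of these have already been read. We show that an $O(E)$-bit certificate determines a set of at most $E$ variables containing all that still need to be read. This gives a scan program with $T$, $k$ and $\log|\Sigma|$ all $O(E)$. Negating inputs does not change these parameters.

### C. Comparison with earlier bounds

Since $\mathrm D(g)=\mathrm D(f)$, inequality (1) gives $\mathrm{EC}(g)=O(\mathrm{EC}(f)^4+1)$. In the other direction, $\mathrm{EC}(\mathrm{OR}_n)=\Theta(\sqrt n)$ and $\mathrm{EC}(\mathrm{AND}_n)=\Theta(n)$ [7], and these two functions differ only by negations. Theorem 4 is therefore tight up to a constant factor.

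## VI. Conclusions and Discussions

We determined the largest energy complexity at decision tree depth $d$, and the order of the largest change in energy caused by negations. This resolves both problems of [7].

The proof of Theorem 2 uses the circuit only on one chain. It therefore also applies when the input is promised to be a unary number $1^j0^{n-j}$. For example, computing the parity of $j$ takes energy $(\frac12+o(1))\log^2n/\log\log n$, with the upper bound coming from Theorem 1 applied to binary search.

The functions in $\mathcal H_d$ have exponentially many variables. Our results do not determine the largest energy at depth $d$ when the number of variables is polynomial in $d$. They also do not determine the leading constant for the hardest function of $n$ variables.

## Appendix A: Proof of Lemma 2

Among the circuits of energy $E$ for $f$, choose one with the fewest gates, and omit unused variables.

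A gate that duplicates the function of an earlier node can be replaced by that node. A constant gate can be removed by propagating its value. Neither operation increases the energy. Hence no gate is constant and no two nodes compute the same function. In particular, $q_1,\dots,q_m$ are distinct.

On the all-zero input, charge $\nu_i$ to itself if it is active. Otherwise charge it to $q_i$, which is then an active gate. Each active gate is charged at most twice, so $m\le2E$.

Call a binary gate *near* if it starts a directed path to one of $q_1,\dots,q_{m+1}$ that consists of at most $E$ gates, all binary. There are fewer than $(m+1)2^E$ near gates. Replace all other binary gates by 0.

Fix an input. We show by induction on $i$ that $q_i$ keeps its value. By hypothesis, $\nu_1,\dots,\nu_{i-1}$ keep their values, so $q_i$ cannot increase. It is unchanged if it is a variable or a NOT gate.

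Suppose that $q_i$ is an active binary gate. Let $U$ be the set of gates that reach $q_i$ along a path of active binary gates in the original circuit. Then $|U|\le E$, so all gates in $U$ are near. Every input of value 1 to a gate in $U$ is a variable, one of $\nu_1,\dots,\nu_{i-1}$, or another gate in $U$. Thus all of $U$ remains active, including $q_i$.

The modified circuit therefore computes $f$, and no gate has increased in value. By minimality, all binary gates were near. The number of nodes is at most three times the number of gates, which is $2^{O(E)}$. ∎

## Appendix B: Proof of Theorem 2

Fix a chain $z_0,\dots,z_n$ attaining $\mathrm{dc}(f)$. Since $f$ is not monotone, $m\ge1$. Put
$$\mathbf q(j)=\big(q_1(z_j),\dots,q_m(z_j)\big).$$

**The search tree.** If $j<j'$, Lemma 1 shows that the first coordinate in which $\mathbf q(j)$ and $\mathbf q(j')$ differ goes from 0 to 1. So $\mathbf q(j)$ is lexicographically nondecreasing. By Lemma 1(b), it changes whenever $f$ decreases. Hence it takes at least $N$ values.

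Call a binary string $p$ *branching* if both $p0$ and $p1$ are prefixes of such values. The branching strings and the values, ordered by the prefix relation, are the internal vertices and the leaves of a full binary tree. The left subtree of $p$ extends $p0$, and the right subtree extends $p1$.

**A path for each right turn.** Let $p$ be branching, of length $i-1$. Let $j(p)$ be the first index at which $\mathbf q$ has prefix $p1$. Then $\mathbf q(j(p)-1)$ has prefix $p0$. Let $v(p)$ be the variable added at step $j(p)$.

The string $p$ is the longest common prefix of $\mathbf q(j(p)-1)$ and $\mathbf q(j(p))$. Hence distinct branching strings have distinct variables $v(p)$.

At step $j(p)$, the node $q_i$ changes while $\nu_1,\dots,\nu_{i-1}$ do not. A gate that changes has an input that changes. Tracing backwards gives a path from $v(p)$ to $q_i$ all of whose gates are binary and change at this step. Let $P(p)$ be its set of gates, and put $\lambda(p)=|P(p)|$.

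By Lemma 1, the gates of $P(p)$ change from 0 to 1, and they are active on every $z_j$ for which $\mathbf q(j)$ has prefix $p1$.

Now let $p'$ be a branching string extending $p1$. The gates of $P(p)$ are active both before and after step $j(p')$, whereas the gates of $P(p')$ change at that step. Thus $P(p)\cap P(p')=\emptyset$.

A left turn at a string of length $i-1$ means that $\nu_i$ is active. Different left turns on the way to one leaf give different NOT gates. Consequently, for every leaf,
$$\mathrm{EC}(C)\ge\#\{\text{left turns}\}+\sum_{\text{right turns at }p}\lambda(p).\tag{4}$$

**A Kraft inequality.** Walk backwards from $q_i$, choosing a uniformly random input at each binary gate and stopping at a variable or a NOT gate. For a branching string $p$ of length $i-1$, the walk ends at $v(p)$ with probability at least $2^{-\lambda(p)}$. These events are disjoint. Summing over $i$ gives
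$$\sum_p2^{-\lambda(p)}\le m.\tag{5}$$

**Pruning.** Mark $N$ leaves, and let $w(p)$ denote the current number of marked leaves in the subtree of $p$. While some branching string satisfies
$$0<w(p)<\frac{N\,2^{-\lambda(p)}}{2m},$$
unmark all leaves below it. Each $p$ is used at most once. By (5), more than $N/2$ leaves remain marked at the end.

For every vertex that still has $w(p)>0$, define
$$J(p)=\log\frac{N}{2m\,w(p)}.$$
Then $\lambda(p)\ge J(p)_+$ at each such internal vertex. At the root, $J\le0$. At a marked leaf, $J=\log(N/2m)$. The value of $J$ never decreases on the way down.

**Descent.** Start at the root. Move right if the right subtree contains at least a $2^{-b}$ fraction of the marked leaves below the current vertex, and move left otherwise. This ends at a marked leaf. Let
$$\Phi(t)=\frac{(t-b)_+^2}{2b},\qquad\text{so that}\qquad\Phi'(t)=\frac{(t-b)_+}{b}.$$

A right turn at $p$ increases $J$ by at most $b$. Since $\Phi'$ is nondecreasing, it increases $\Phi(J)$ by at most
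$$b\,\Phi'(J(p)+b)=J(p)_+\le\lambda(p).$$

A left turn increases $J$ by at most $-\log(1-2^{-b})\le2^{1-b}$. Since $J\le\log N$ throughout, it increases $\Phi(J)$ by at most $2^{1-b}(\log N)/b\le1$.

Thus the right side of (4) is at least the total increase of $\Phi(J)$, which is $\Phi(\log(N/2m))$. This is (3). ∎

## Appendix C: Proof of Theorem 4

If $f$ is constant or a single variable, then $\mathrm{EC}(g)\le2$. Otherwise let $E=\mathrm{EC}(f)\ge1$, and let $C$ be the circuit of Lemma 2. Its output node is a gate, and each pair of nodes feeds at most one AND gate.

We construct a scan program for $f(y)$ with $T$, $k$ and $\log|\Sigma|$ all $O(E)$. A decision tree in $y=x\oplus s$ is a decision tree in $x$ with the same number of leaves. The output table can also be complemented. So $g$ has a program with the same parameters, and Lemma 6 finishes the proof.

### A. Variables that need to be read

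Call a variable *basic* if it feeds an OR gate, a NOT gate, or an AND gate whose other input is a variable. On the all-one input, all these OR and AND gates are active. On the all-zero input, all these NOT gates are active. Hence there are at most $3E$ basic variables.

A nonbasic variable $v$ feeds only gates $u\wedge v$ in which $u$ is a gate. In this situation we call $u$ and $v$ *partners*. For a gate $u$ and an input $z$, define
$$F_i(u,z)=\{v:\ v\text{ is a partner of }u\text{ and has no partner in }A_{i-1}(z)\}.$$

**Lemma 7.** *If $u\in A_i(z)$, then $|F_i(u,z)|\le E$.*

*Proof.* Write $F=F_i(u,z)$ and $z'=z\cup F$. We claim that $z$ and $z'$ agree up to $i$. This is vacuous for $i=0$.

For $i\ge1$, we check in topological order that every gate of $C_{i-1}$ has the same value on $z$ and $z'$. A gate reading some $v\in F$ has the form $u'\wedge v$ with $u'\notin A_{i-1}(z)$. By induction $u'$ is 0 on both inputs, and so is this gate. Every other gate has unchanged inputs. No $q_j$ lies in $F$, so the claim follows from Lemma 1(a).

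Lemma 1 now shows that $u$ is active on $z'$. Hence the $|F|$ distinct gates $u\wedge v$ with $v\in F$ are all active on $z'$. ∎

### B. The simulation

The procedure maintains a set $Y$ of variables and a list of *entries* $(u,W)$. Here $u$ is a node and $W$ is a set of variables. To *append* an entry means to add it at the end of the list, unless its node is already listed.

Initially, put $Y=\emptyset$ and append $(v,\{v\})$ for every basic variable $v\in y$. Then run the following phases for $i=0,\dots,m$.

1. If $i\ge1$, look for an entry $(q_i,W)$. If there is one, replace $Y$ by $Y\cup W$. Otherwise append $(\nu_i,\emptyset)$.
2. While there is an unprocessed entry, take the oldest one, $(u,W)$, and process it as follows.
   - (a) For each OR gate $u''$ fed by $u$, append $(u'',W)$.
   - (b) For each older entry $(u',W')$ such that $u\wedge u'$ is a gate of $C$, append $(u\wedge u',\,W\cup W')$.
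   - (c) If $u$ is a gate, append $(v,\{v\})$ for each $v\in F_i(u,Y\cup W)\cap y$.

Finally, answer 1 exactly when the output gate is listed.

**Lemma 8.** *At the end of phase $i$, the following hold.*

*(I) Every entry $(u,W)$ has $W\subseteq y$. Moreover, $u\in A_i(z)$ for every $z\supseteq W$ that agrees with $y$ up to $i$.*

*(II) Every $z$ with $Y\subseteq z\subseteq y$ agrees with $y$ up to $i$.*

*(III) The list contains every gate in $A_i(y)$, and every variable in $y$ that is basic or has a partner in $A_i(y)$.*

*Proof.* We use induction on $i$. For $i\ge1$, statements (I) and (III) for $i-1$, together with Lemma 1(a), show that $q_i$ is listed at the start of phase $i$ exactly when $q_i(y)=1$. Here we use that $q_i$ is basic if it is a variable. Thus $\nu_i$ is appended exactly when it is active on $y$.

*Proof of (I).* Entries from earlier phases retain the property, because $A_{i-1}(z)\subseteq A_i(z)$. The property holds for $\nu_i$ by the preceding paragraph, and for a variable by construction. Steps 2(a) and 2(b) preserve it.

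*Proof of (II).* There is nothing to prove for $i=0$. For $i\ge1$, the input $z$ agrees with $y$ up to $i-1$ by induction. If $q_i(y)=0$, then $q_i(z)=0$ by Lemma 1. If $q_i(y)=1$, step 1 has added the set $W$ of its entry to $Y$. Statement (I) for $i-1$ then gives $q_i(z)=1$.

*Proof of (III).* We first show that if a gate $u$ is listed, then so is each of its partners $v\in y$. Suppose that $u$ was processed in phase $j\le i$, with $z=Y\cup W$ at that time. By (I) and (II) for $j$, we have $z\subseteq y$, and the two inputs agree up to $j$.

If $v\in F_j(u,z)$, then step 2(c) lists $v$. Otherwise $j\ge1$, and $v$ has a partner in $A_{j-1}(z)\subseteq A_{j-1}(y)$. In that case $v$ is listed by (III) for $j-1$.

It remains to show that every gate in $A_i(y)$ is listed. We proceed in topological order.

- A NOT gate is listed by step 1 of its phase.
- An OR gate has an input in $A_i(y)$ that is a gate or a basic variable. That input is listed, so step 2(a) lists the OR gate.
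- An AND gate has both inputs in $A_i(y)$. Each is an earlier gate, a basic variable, or a partner of an earlier gate in $A_i(y)$. So both are listed, and step 2(b) lists the AND gate when the younger of the two is processed. ∎

Taking $i=m$ shows that the answer is $f(y)$. Statements (I) and (II) also give $u\in A_i(Y\cup W)$ in step 2(c). By Lemma 7, every set $F_i(u,Y\cup W)$ used by the procedure has at most $E$ elements.

### C. Implementation as a scan program

**Number of operations.** Every listed gate is active on $y$. Every listed nonbasic variable feeds its own active AND gate. The list therefore has at most $E+3E+E=5E$ entries.

We also count attempts to append, including those that find the node already listed. An attempt in step 2(a) corresponds to an input wire of an active OR gate, so there are at most $2E$ of them. In each of steps 2(b) and 2(c), distinct attempts correspond to distinct active AND gates, so there are at most $E$.

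**Number of possible sets.** Give each listed AND gate its two inputs as *parents*. Give each listed OR gate one parent, namely the input that caused it to be appended. In an entry $(u,W)$, the set $W$ consists of the variables reached from $u$ by following parents.

A depth-first traversal along parents meets at most $E$ gates. It can be reconstructed from $C$, the starting node, and one bit per OR gate specifying its parent. Thus $W$ is determined by $u$ and a string of $E$ bits.

In the same way, $Y$ is determined by a subset of $\{q_1,\dots,q_m\}$ and a string of $E$ bits. By Lemma 2, only $2^{O(E)}$ entries and $2^{O(E)}$ sets $Y$ occur over all inputs.

**The program.** A state consists of:

- the position in the procedure, the phase $i$, and the set $Y$;
- the entry being processed and a candidate entry;
- a flag saying that the candidate is appended at this step;
- a constant number of pointers, each a node of $C$ or a time index.

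The list is the sequence of candidates in the flagged states. One search in Definition 4 can therefore look up a node, or fetch the next unprocessed entry. One search can also find the next entry after a pointer that qualifies in step 2(b).

The OR gates in step 2(a) are enumerated by the update table. Reading a basic variable is a query with two leaves.

The set $F_i(u,Y\cup W)$ depends only on the state and the fixed circuit $C$. Finding its next member in $y$ after a pointer, or finding that there is none, is a query with at most $E+1$ leaves. States that never occur are assigned a one-leaf tree.

The program uses a constant number of steps for each basic variable, phase, entry, and attempt to append. It idles once it has the answer. Hence $T=O(E)$, $k=E+1$, and $|\Sigma|=2^{O(E)}$. Lemma 6 gives $\mathrm{EC}(g)=O(E^2)$. ∎

## References

[1] M. N. Vaintsvaig, "On the power of networks of functional elements," *Soviet Physics Doklady*, vol. 6, pp. 545–547, 1961.

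[2] O. M. Kasim-Zade, "On a measure of active circuits of functional elements" (in Russian), *Mathematical Problems in Cybernetics*, no. 4, 1992.

[3] K. Uchizawa, R. Douglas, and W. Maass, "On the computational power of threshold circuits with sparse activity," *Neural Computation*, vol. 18, 2006.

[4] S. A. Lozhkin and M. S. Shupletsov, "Switching activity of Boolean circuits and synthesis of Boolean circuits with asymptotically optimal complexity and linear switching activity," *Lobachevskii Journal of Mathematics*, vol. 36, 2015.

[5] K. Dinesh, S. Otiv, and J. Sarma, "New bounds for energy complexity of Boolean functions," *Theoretical Computer Science*, vol. 845, pp. 59–75, 2020. arXiv:1808.07199.

[6] M. A. Mestetskiy and M. S. Shupletsov, "Relations between energy complexity measures of Boolean networks and positive sensitivity of Boolean functions," *Diskretnaya Matematika*, vol. 35, no. 1, pp. 71–81, 2023.

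[7] X. Sun, Y. Sun, K. Wu, and Z. Xia, "On the relationship between energy complexity and other Boolean function measures," arXiv:1810.03811.

[8] A. A. Markov, "On the inversion complexity of a system of functions," *Journal of the ACM*, vol. 5, pp. 331–334, 1958.

[9] P. Amireddy, S. Jayasurya, and J. Sarma, "Power of decision trees with monotone queries," arXiv:2301.00136.

[10] K. Dinesh and J. Sarma, "Alternation, sparsity and sensitivity: Bounds and exponential gaps," arXiv:1712.05735.
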